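\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Quasi-geostrophic equation]
{A regularity criterion at a single time for the supercritical
quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a regularity criterion for the supercritical dissipative
quasi-geostrophic equation that involves finitely many dyadic blocks of the
solution at a single time. It implies that finite energy weak solutions in
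$L^\infty_tB^{2/p+1-\gamma}_{p,q}$, $p\le\infty$, $q<\infty$, are smooth, and
that these critical norms grow at least like $|\log|T-t||^{1/q}$ near a
singular time $T$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns conditional regularity for the 2D dissipative
quasi-geostrophic equation
\begin{equation}\label{qg}
\left\{\begin{array}{l}
\theta_t+u\cdot\nabla\theta+\Lambda^\gamma\theta=0,\quad x\in\bR^2,\ t>0,\\
u=\cR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,
\end{array}\right.
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$.
The equation models the surface temperature of a rapidly rotating stratified
fluid; see Constantin, Majda and Tabak \cite{CMT}.

Global weak solutions were constructed by Resnick \cite{Re}. Smooth solutions
are global when $\gamma>1$, by Constantin and Wu \cite{CW99}, and when
$\gamma=1$, by Kiselev, Nazarov and Volberg \cite{KNV} and Caffarelli and
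Vasseur \cite{CV}. Throughout the paper we take $\gamma\in(0,1)$. In this
supercritical range global regularity is open. The equation is invariant under
$$
\theta_\lambda(t,x)=\lambda^{\gamma-1}\theta(\lambda^\gamma t,\lambda x),
$$
and the corresponding critical spaces include $H^{2-\gamma}$,
$B^{2/p+1-\gamma}_{p,q}$ and, the largest of these,
$C^{1-\gamma}=B^{1-\gamma}_{\infty,\infty}$.

Constantin and Wu \cite{CW08} proved that Leray--Hopf solutions in
$L^\infty_tC^\delta$, $\delta>1-\gamma$, are smooth. Dong and Pavlovi\'c
\cite{DP1} obtained the scaling invariant criterion
\begin{equation}\label{DP}
\theta\in L^r((0,T);B^\alpha_{p,\infty}),\qquad
\alpha=\frac2p+1-\gamma+\frac\gamma r,\qquad p,r\in[2,\infty).
\end{equation}
In \cite{DP2} they reached $p=\infty$, and they treated $r=\infty$ for solutions
that are continuous in time with values in $C^{1-\gamma}$. Dai \cite{Dai}
weakened \eqref{DP} to a time integrability condition on the modes below a
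dissipation wavenumber. Xu, Ha, Li and Wang \cite{XHLW} allowed Lorentz spaces
in time, or an added term that is small in $L^\infty_tC^{1-\gamma}$. All these
criteria restrict the solution on a time interval. As far as we know, the
endpoint $r=\infty$ without smallness or continuity in time has been open, even
in $L^\infty_tH^{2-\gamma}$.

We show that no critical bound on a time interval is needed. Put
\begin{equation}\label{ak}
a_k(t)=2^{k(1-\gamma)}\|\Delta_k\theta(t)\|_{L^\infty},
\end{equation}
where $\Delta_k$ are the Littlewood--Paley projections. Let $\theta$ be a weak
solution in $L^3_{t,x}$ that obeys the energy inequality, for instance a smooth
solution up to its first singular time. We prove that there is
$\epsilon_0=\epsilon_0(\gamma)>0$ such that $\theta$ is smooth near the time $T$
as soon as
\begin{equation}\label{intro}
\frac1J\sum_{k=1}^Ja_k(T)\le\epsilon_0
\quad\text{for one sufficiently large $J$.}
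\end{equation}
How large $J$ must be depends only on $\gamma$, $T$ and the energy. There are
three consequences.
\begin{enumerate}
\item Finite energy weak solutions in
$L^\infty((0,T);B^{2/p+1-\gamma}_{p,q})$, with $1\le p\le\infty$ and
$q<\infty$, are smooth on $(0,T]$.
\item If $T$ is a singular time, then
$\|\theta(t)\|_{B^{1-\gamma}_{\infty,q}}\ge c\,|\log|T-t||^{1/q}$ for
\emph{all} $t\ne T$ near $T$.
\item For finite energy solutions, \eqref{DP} implies $a_k(T)\to0$, so the
criterion of \cite{DP1} is a special case of \eqref{intro}.
\end{enumerate}
We do not settle whether a large bound in $L^\infty_tC^{1-\gamma}$ is by itself
sufficient; see Remark \ref{open}.

For the 3D Navier--Stokes equations, the analogue of (1) is the theorem of
Escauriaza, Seregin and \v Sver\'ak \cite{ESS}, extended to Besov spaces by
Gallagher, Koch and Planchon \cite{GKP}. Seregin \cite{Se} showed that the
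$L^3$ norm tends to infinity at a singular time. Tao \cite{Tao} gave a triple
logarithmic rate along a sequence of times, and Barker and Prange \cite{BP}
gave a logarithmic rate under a Type I assumption. The idea of exploiting the
profile at the final time comes from these works. They rely on Carleman
inequalities for the heat operator.

We use instead the two quadratic invariants of the inviscid equation,
$\|\theta\|_{L^2}^2$ and the Hamiltonian $\|\theta\|_{\dot H^{-1/2}}^2$.
Dissipation can only decrease the ratio of the first to the second. Hence a
solution that has only high frequencies at time $T$ had a high mean frequency
at all earlier times, and so it has been decaying quickly. This principle goes
back to Fj{\o}rtoft \cite{Fj} and is familiar from the study of Dirichlet
quotients and selective decay \cite{CFKM,MSW}. See Bardos and Tartar \cite{BT}
for such quotients in backward uniqueness, and Constantin \cite{Co} for the two
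invariants in quasi-geostrophic turbulence. We apply the principle to the
difference between $\theta$ and an approximate solution issued backward in time
from the low frequencies of $\theta(T)$, and we iterate over scales. Estimates
for differences in $\dot H^{-1/2}$ have been used for weak-strong uniqueness
\cite{Ma,Yu}. Conservation of the Hamiltonian for $L^3$ solutions is due to
Isett and Vicol \cite{IV}.

\subsection*{Organization of the paper}
Section \ref{notation} fixes the classes of solutions and collects the
commutator estimates. The results are stated in Section \ref{main} and proved
in Section \ref{proofs}. The appendix, Section \ref{apen}, contains an energy
equality and the comparison with \eqref{DP}.

\section{Notation and preliminaries}\label{notation}

\subsection{Notation and spaces}
We write $\|\cdot\|_p$ for the norm of $L^p(\bR^2)$ and
$\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. The Fourier transform is
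unitary, $\|h\|_{\dot H^\sigma}=\||\xi|^\sigma\hat h\|_2$, and
$H^\infty=\bigcap_nH^n$.

Fix a smooth, radial, radially nonincreasing function $\chi$ with $\chi=1$ for
$|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $j\in\bZ$ let
$S_j=\chi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$. The symbol of $\Delta_j$ is
supported in $2^{j-1}\le|\xi|\le2^{j+1}$. We set
$$
\|h\|_{B^\sigma_{p,q}}=\|S_0h\|_p+
\big\|(2^{k\sigma}\|\Delta_kh\|_p)_{k\ge1}\big\|_{l^q},\qquad
\|h\|_{\dot B^1_{\infty,1}}=\sum_{k\in\bZ}2^k\|\Delta_kh\|_\infty .
$$
Bernstein's inequalities are used without comment. They give
$B^{2/p+\sigma}_{p,q}\hookrightarrow B^\sigma_{\infty,q}$ and, for $h\in H^3$,
\begin{equation}\label{lip}
\|\nabla h\|_\infty+\|\nabla\cR^\perp h\|_\infty
\le C\|h\|_{\dot B^1_{\infty,1}}\le C\|h\|_{H^3}.
\end{equation}

For $h\in L^2$, $j\in\bZ$ and an integer $s\ge3$, define
$$
\rho_j(h)=2^{-\gamma j}\sum_{k\le j}2^k\|\Delta_kh\|_\infty,\qquad
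N_j(h)=\big\|\min\{1,(2^{-j}|\xi|)^s\}\,\hat h\big\|_2 .
$$
The number $\rho_j$ is a Reynolds number: it compares the strain produced by
the frequencies below $2^j$ with the dissipation rate $2^{\gamma j}$. The
number $N_j$ measures the energy above frequency $2^j$. It is nonincreasing in
$j$, and $\|\Delta_kh\|_2\le N_j(h)\le\|h\|_2$ for $k>j$.

Let $0<T_0<\infty$. A \emph{finite energy weak solution} on $(0,T_0)$ is a
function
$$
\theta\in L^\infty((0,T_0);L^2)\cap L^2_{\rm loc}((0,T_0);H^{\gamma/2})
$$
that solves $\theta_t+\dv(u\theta)+\Lambda^\gamma\theta=0$,
$u=\cR^\perp\theta$, in distributions. Since $u\theta\in L^\infty_tL^1_x$, such
a solution has a representative that is Lipschitz in $H^{-3}$ and weakly
continuous in $L^2$ on $[0,T_0]$. We always use this representative, so
$\theta(t)$ is defined for every $t\in[0,T_0]$. If $\|\theta(t)\|_2\le M$ for
all $t$, the equation gives
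\begin{equation}\label{timelip}
\|\partial_t\Delta_k\theta\|_\infty\le C\big(2^{3k}M^2+2^{(1+\gamma)k}M\big).
\end{equation}

We call the solution \emph{admissible} if
$\theta\in L^3_{\rm loc}((0,T_0);L^3)$ and
\begin{equation}\label{energy}
\frac d{dt}\|\theta\|_2^2+2\|\theta\|_{\dot H^{\gamma/2}}^2\le0
\quad\text{in }\mathcal D'(0,T_0).
\end{equation}
A time $T\in(0,T_0]$ is \emph{regular} if $\theta\in C^\infty(I;H^n)$ for all
$n$, for some neighborhood $I$ of $T$ in $(0,T_0]$. Otherwise it is
\emph{singular}. The same terms are used on other time intervals.

Classical solutions in $C([0,T_0);H^3)$ are admissible, whatever happens at
$T_0$. So are the vanishing viscosity solutions with data in $L^2\cap L^3$. For
these the $L^3$ norm is bounded and controls the energy flux to spatial
infinity, so the approximations converge strongly in $L^2_{t,x}$ and
\eqref{energy} passes to the limit. A third class is given by the next lemma,
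which is proved in the appendix.

\begin{lemma}\label{adm}
A finite energy weak solution in
$L^\infty_{\rm loc}((0,T_0);B^{1-\gamma}_{\infty,\infty})$ is admissible.
\end{lemma}

\subsection{Preliminaries}
Let $\mu(D)h=ch+\kappa*h$, where $c$ is a constant and $\kappa$ is a Schwartz
function. If $V$ is divergence free, an integration by parts gives
\begin{equation}\label{kernel}
[V\cdot\nabla,\mu(D)]h(x)=\int\nabla\kappa(x-z)\cdot(V(x)-V(z))\,h(z)\,dz.
\end{equation}
Hence, for $1\le p\le\infty$,
\begin{equation}\label{comm}
\|[V\cdot\nabla,\mu(D)]h\|_p\le
\big\||x|\nabla\kappa\big\|_1\|\nabla V\|_\infty\|h\|_p .
\end{equation}

\begin{lemma}\label{commlem}
Let $g\in H^\infty$, $U=\cR^\perp g$ and $y=\|g\|_{\dot B^1_{\infty,1}}$.

i) We have $\sum_k2^k\|[U\cdot\nabla,\Delta_k]g\|_\infty\le Cy^2$.

ii) If $\mu$ is as above and vanishes for $|\xi|\le1/4$, then
$$
\|[U\cdot\nabla,\mu(D)]g\|_2\le Cy\|g\|_{\dot H^s},
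$$
where $C$ depends only on $s$, $\|\mu\|_\infty$ and $\||x|\nabla\kappa\|_1$.
\end{lemma}

\begin{proof}
i) Write $U=S_{k-4}U+(1-S_{k-4})U$. In the commutator with the first part only
the blocks $\Delta_ng$ with $|n-k|\le3$ contribute, and we use \eqref{comm}.
For the second part we estimate the two terms of the commutator separately.
This gives
$$
\|[U\cdot\nabla,\Delta_k]g\|_\infty\le Cy\sum_{n\ge k-3}\|\Delta_ng\|_\infty .
$$
Multiply by $2^k$ and sum.

ii) Let $g^\flat=S_{-4}g$ and $g^\sharp=g-g^\flat$, and split $U$ in the same
way. The spectra of $g^\flat$ and $U^\flat\cdot\nabla g^\flat$ lie in
$|\xi|\le1/4$. Therefore
$$
[U\cdot\nabla,\mu(D)]g=[U\cdot\nabla,\mu(D)]g^\sharp
-\mu(D)(U^\sharp\cdot\nabla g^\flat).
$$
Now use \eqref{lip}, \eqref{comm} and
$\|U^\sharp\|_2=\|g^\sharp\|_2\le16^s\|g\|_{\dot H^s}$.
\end{proof}

\begin{lemma}\label{half}
If $V$ is bounded, Lipschitz and divergence free, and $\psi\in H^1$, then
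$$
|\langle\Lambda\psi,V\cdot\nabla\psi\rangle|
\le\tfrac32\|\nabla V\|_\infty\|\psi\|^2_{\dot H^{1/2}}.
$$
\end{lemma}

\begin{proof}
By density we may take $\psi\in C_0^\infty$. Recall that
$$
\langle\Lambda\psi,h\rangle
=c\iint\frac{(\psi(x)-\psi(z))(h(x)-h(z))}{|x-z|^3}\,dx\,dz .
$$
For $h=V\cdot\nabla\psi$ the numerator equals
$\frac12(V(x)\cdot\nabla_x+V(z)\cdot\nabla_z)(\psi(x)-\psi(z))^2$. Integrating
by parts, we find
$$
\langle\Lambda\psi,V\cdot\nabla\psi\rangle=\frac{3c}2\iint
(\psi(x)-\psi(z))^2\,\frac{(V(x)-V(z))\cdot(x-z)}{|x-z|^5}\,dx\,dz,
$$
which gives the bound.
\end{proof}

We also need the classical estimate (see \cite[Chapter 3]{MB})
\begin{equation}\label{moser}
\|\partial^\beta(V\cdot\nabla h)-V\cdot\nabla\partial^\beta h\|_2
\le C_n\big(\|\nabla V\|_\infty\|h\|_{\dot H^n}
+\|\nabla h\|_\infty\|V\|_{\dot H^n}\big),\quad|\beta|=n\ge1.
\end{equation}

\section{Formulation of results}\label{main}

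We begin with two propositions at unit scale, in which $P=1-S_1$. The first
provides the approximate solution. The dissipation is cut off at high
frequencies, so that the equation can be solved backward in time.

\begin{proposition}\label{prop-back}
Let $s\ge3$ be an integer and $\ell\ge1$. There are $\epsilon_*,K>0$, depending
only on $\gamma,s,\ell$, with the following property. If $h\in L^2$ and
$\rho_0(h)\le\epsilon\le\epsilon_*$, then the problem
\begin{equation}\label{geq}
g_t+U\cdot\nabla g+\Lambda^\gamma S_1g=0,\qquad U=\cR^\perp g,\qquad
g(0)=S_0h
\end{equation}
has a solution $g\in C^1([-\ell,0];H^\infty)$, and on $[-\ell,0]$
\begin{equation}\label{gbounds}
\|g\|_{\dot B^1_{\infty,1}}\le K\epsilon,\qquad
\|g\|_{\dot H^s}\le KN_0(h),\qquad
\|Pg\|_{\dot H^1}\le K\epsilon^{1/2}N_0(h).
\end{equation}
\end{proposition}

The second proposition is the core of the paper. Smallness is assumed only for
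the low frequencies at the final time. The right-hand side of \eqref{decay} may
be arbitrarily large.

\begin{proposition}\label{prop-decay}
Let $s\ge3$ be an integer and $\eta>0$. There are $\ell\ge1$ and $\epsilon>0$,
depending only on $\gamma,s,\eta$, such that every admissible solution on
$(-\ell,0)$ with $\rho_0(\theta(0))\le\epsilon$ satisfies
\begin{equation}\label{decay}
\sup_{-\ell/2\le t\le0}\|P\theta(t)\|_2
\le\eta\sup_{-\ell\le t\le0}N_0(\theta(t)).
\end{equation}
\end{proposition}

Our main result says that $\theta$ is smooth near $T$ if, at that one time, the
Reynolds number is small for a fixed proportion of the first $J$ dyadic scales.

\begin{theorem}\label{thm}
Let $\gamma\in(0,1)$ and $d\in(0,1]$. There is $\epsilon=\epsilon(\gamma,d)>0$,
and for all $M,\tau>0$ there is $J_0=J_0(\gamma,d,M,\tau)$, such that the
following holds. Let $\theta$ be an admissible solution on $(0,T_0)$ with
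$\sup_t\|\theta(t)\|_2\le M$, and let $T\in[\tau,T_0]$. Suppose that for one
integer $J\ge J_0$
\begin{equation}\label{hyp}
\#\{j\in\{1,\dots,J\}:\ \rho_j(\theta(T))\le\epsilon\}\ge dJ.
\end{equation}
Then $\theta\in C^\infty(I;H^n)$ for every $n$, where
$I=\{t\in(0,T_0]:|t-T|\le2^{-5J}\}$.
\end{theorem}

Recall the numbers $a_k(t)$ from \eqref{ak}.

\begin{corollary}\label{cor-mean}
There is $\epsilon_0=\epsilon_0(\gamma)>0$ such that the conclusion of Theorem
\ref{thm} holds if \eqref{hyp} is replaced by
$\sum_{k=1}^Ja_k(T)\le\epsilon_0J$ for one $J\ge J_1(\gamma,M,\tau)$. In
particular, $T$ is a regular time of an admissible solution whenever
\begin{equation}\label{liminf}
\liminf_{J\to\infty}\frac1J\sum_{k=1}^Ja_k(T)<\epsilon_0 .
\end{equation}
\end{corollary}

Condition \eqref{liminf} holds, for example, if $\theta(T)$ lies in the little
H\"older space of exponent $1-\gamma$, that is, if $a_k(T)\to0$.

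\begin{corollary}\label{cor-end}
Let $p,q\in[1,\infty]$, and let $\theta$ be a finite energy weak solution on
$(0,T_0)$ with
$$
\theta\in L^\infty((0,T_0);B^{2/p+1-\gamma}_{p,q}).
$$
\begin{enumerate}
\item[(a)] If $q<\infty$, then every $T\in(0,T_0]$ is regular. In particular
$\theta\in C^\infty((0,T_0]\times\bR^2)$.
\item[(b)] If $q=\infty$, then every $T\in(0,T_0]$ satisfying \eqref{liminf} is
regular.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor-rate}
Let $T\in(0,T_0]$ be a singular time of an admissible solution. Then for all
$t\in(0,T_0]\setminus\{T\}$ close enough to $T$, and all $q\in[1,\infty]$,
$$
\|\theta(t)\|_{B^{1-\gamma}_{\infty,q}}
\ge\frac{\epsilon_0}6\Big(\log\frac1{|T-t|}\Big)^{1/q}.
$$
\end{corollary}

By embedding, $\|\theta(t)\|_{H^{2-\gamma}}\ge c\,|\log|T-t||^{1/2}$ near a
singular time.

\begin{remark}
The exponent $1/q$ cannot be raised without excluding singularities that obey
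the self-similar bounds $\|\theta(t)\|_{B^{1-\gamma}_{\infty,\infty}}\le A$ and
$\|\nabla\theta(t)\|_\infty\le A/(T-t)$. Indeed, these bounds give
$a_k(t)\le CA\min\{1,2^{-\gamma k}/(T-t)\}$, and hence
$\|\theta(t)\|_{B^{1-\gamma}_{\infty,q}}\le CA|\log(T-t)|^{1/q}$ as
$t\uparrow T$.
\end{remark}

\begin{remark}\label{open}
We have not been able to remove \eqref{liminf} from Corollary
\ref{cor-end}(b). Doing so would rule out self-similar singularities with a
final profile of size $|x|^{1-\gamma}$. We also note that our solutions have
finite energy, which \cite{DP1} does not require. Within this class the
criterion \eqref{DP} follows from Corollary \ref{cor-mean}; see Proposition
\ref{prop-DP}.
\end{remark}

\section{Proofs of the decay estimate and of regularity}\label{proofs}

In Sections \ref{sec-back} and \ref{sec-decay}, $C$ denotes constants that
depend only on $\gamma$ and $s$, and $K$ denotes constants that may also depend
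on $\ell$. The number $\epsilon\le1$ is chosen after $\ell$. We may therefore
assume $K\epsilon^{1/2}\le1$ for each of the finitely many $K$ that occur.

\subsection{Proof of Proposition \ref{prop-back}}\label{sec-back}
We have $g(0)\in H^\infty$, and $\Lambda^\gamma S_1$ is a bounded Fourier
multiplier. As for the inviscid equation \cite{CMT,MB}, the energy method gives
a local $H^\infty$ solution of \eqref{geq} in both time directions, which
continues as long as its $H^3$ norm is bounded. Let
$y(t)=\|g(t)\|_{\dot B^1_{\infty,1}}$. By \eqref{lip} and \eqref{moser},
\begin{equation}\label{Hn}
\Big|\frac d{dt}\|g\|^2_{\dot H^n}\Big|\le C_n(1+y)\|g\|^2_{\dot H^n},
\qquad n=0,1,2,\dots
\end{equation}
So the solution continues as long as $y$ is bounded. We integrate
$$
\partial_t\Delta_kg+U\cdot\nabla\Delta_kg
=[U\cdot\nabla,\Delta_k]g-\Lambda^\gamma S_1\Delta_kg
$$
along the flow of $U$. Using Lemma \ref{commlem} i) and
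$\|\Lambda^\gamma S_1\Delta_kg\|_\infty\le C\|\Delta_kg\|_\infty$, we get
$$
y(t)\le y(0)+C\int_t^0(y+y^2)\,dt',\qquad t\le0.
$$
Since $y(0)\le C\rho_0(h)\le C\epsilon$, for small $\epsilon_*$ the solution
exists on $[-\ell,0]$ and $y\le K\epsilon$ there. The second bound in
\eqref{gbounds} follows from \eqref{Hn} and
$\|S_0h\|_{\dot H^s}\le2^sN_0(h)$.

For the third bound, note that $PS_0=0$. Thus $Pg(0)=0$, and
$$
\partial_tPg+U\cdot\nabla Pg+\Lambda^\gamma S_1Pg=[U\cdot\nabla,P]g.
$$
The $L^2$ estimate and Lemma \ref{commlem} ii) give
$\|Pg\|_2\le K\epsilon N_0(h)$. Also
$\|Pg\|_{\dot H^2}\le\|g\|_{\dot H^s}\le KN_0(h)$. Interpolating between the
two completes the proof. \qed

\subsection{Proof of Proposition \ref{prop-decay}}\label{sec-decay}
Let $X=\sup_{[-\ell,0]}N_0(\theta(t))$, which is finite. Let $g$ be given by
Proposition \ref{prop-back} with $h=\theta(0)$. Then
$$
g_t+U\cdot\nabla g+\Lambda^\gamma g=f,\qquad f=\Lambda^\gamma Pg.
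$$
The spectra of $Pg$ and $f$ lie in $|\xi|\ge2$, so \eqref{gbounds} gives
\begin{equation}\label{fsmall}
\|Pg\|_2+\|f\|_2+\|f\|_{\dot H^{-1/2}}\le K\epsilon^{1/2}X.
\end{equation}
Put $w=\theta-g$ and $v=\cR^\perp w$. Then
\begin{equation}\label{weq}
w_t+\dv F+\Lambda^\gamma w=-f,\qquad F=Uw+vw+vg,\qquad
w(0)=(1-S_0)\theta(0).
\end{equation}
We study
$$
Z(t)=\|w(t)\|_2^2,\qquad E(t)=\|w(t)\|_{\dot H^{-1/2}}^2 .
$$
Since the spectrum of $w(0)$ lies in $|\xi|\ge1$,
\begin{equation}\label{final}
E(0)\le Z(0)\le X^2 .
\end{equation}
Differential inequalities below are understood in $\mathcal D'(-\ell,0)$.

\subsubsection{The two balance laws}
Testing the equation for $\theta$ with $g$, and using
$\int g\,v\cdot\nabla g=0$, we obtain
$$
\frac d{dt}\langle\theta,g\rangle=\int w\,v\cdot\nabla g\,dx
-2\langle\theta,\Lambda^\gamma g\rangle+\langle\theta,f\rangle .
$$
We combine this with \eqref{energy} and the energy identity for $g$ to get
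\begin{equation}\label{Z0}
Z'+2\|w\|^2_{\dot H^{\gamma/2}}
\le-2\int w\,v\cdot\nabla g\,dx-2\langle w,f\rangle
\le K\epsilon Z+K\epsilon^{1/2}XZ^{1/2}.
\end{equation}

Next let $\psi=\Lambda^{-1}w$. For $|\xi|<1$ both $\hat w(0,\xi)$ and
$\hat f(t,\xi)$ vanish, and $F\in L^\infty_tL^1_x$. Duhamel's formula for
\eqref{weq} therefore shows that $\hat w(t,\xi)/|\xi|$ is bounded on
$[-\ell,0]\times\{|\xi|<1\}$. Hence $\psi$ is bounded in $H^1$. By \eqref{weq},
$\psi_t$ is bounded in $H^{-2}$. It follows that
$\psi\in C([-\ell,0];H^{1/2})$, so $E$ is finite and continuous on
$[-\ell,0]$. Testing \eqref{weq} with $S_n^2\psi$ gives
$$
\frac12\frac d{dt}\|S_nw\|^2_{\dot H^{-1/2}}
+\|S_nw\|^2_{\dot H^{(\gamma-1)/2}}
=\int F\cdot S_n^2\nabla\psi\,dx-\langle f,S_n^2\psi\rangle .
$$
Locally in time, $\nabla\psi=\nabla\Lambda^{-1}w$ belongs to
$L^2_{t,x}\cap L^3_{t,x}$, while $Uw+vg\in L^2_{t,x}$ and
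$vw\in L^{3/2}_{t,x}$. So we may let $n\to\infty$. Since $v=\nabla^\perp\psi$,
we have $v\cdot\nabla\psi=0$ pointwise, and
$\int F\cdot\nabla\psi=\langle\Lambda\psi,U\cdot\nabla\psi\rangle$. Lemma
\ref{half} and \eqref{fsmall} now give
\begin{equation}\label{E0}
\big|E'+2\|w\|^2_{\dot H^{(\gamma-1)/2}}\big|
\le K\epsilon E+K\epsilon^{1/2}XE^{1/2}.
\end{equation}

\subsubsection{A rough bound}
For $|\xi|\ge4$ we have $\hat w=\hat\theta-\widehat{Pg}$. By \eqref{fsmall},
\begin{equation}\label{high}
\int_{|\xi|\ge4}|\hat w|^2\,d\xi\le4X^2,
\qquad\text{and hence}\qquad Z\le4E+4X^2 .
\end{equation}
Since $\|w\|^2_{\dot H^{(\gamma-1)/2}}\le E+Z$, \eqref{E0} implies
$-E'\le C(E+X^2)$. Gronwall's inequality, applied backward from
\eqref{final}, yields
\begin{equation}\label{rough}
E+Z\le KX^2\quad\text{on }[-\ell,0].
\end{equation}
Thus \eqref{Z0} and \eqref{E0} become, with $\delta=K\epsilon^{1/2}X^2$,
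\begin{equation}\label{two}
Z'\le-2\int|\xi|^\gamma|\hat w|^2\,d\xi+\delta,\qquad
E'\ge-2\int|\xi|^{\gamma-1}|\hat w|^2\,d\xi-\delta .
\end{equation}

\subsubsection{The mean frequency stays high backward in time}
Let
$$
H=E-Z=\int(|\xi|^{-1}-1)|\hat w|^2\,d\xi .
$$
For all $\xi\ne0$ we have $|\xi|^\gamma(|\xi|^{-1}-1)\le|\xi|^{-1}-1$.
Subtracting the inequalities in \eqref{two}, we get $H'\ge-2H-2\delta$. So
$e^{2t}(H+\delta)$ agrees almost everywhere with a nondecreasing function. Now
$E$ is continuous, and $Z$ is lower semicontinuous by the weak continuity of
$w$. Hence $\limsup_{t\uparrow0}H(t)\le H(0)\le0$, by \eqref{final}. We
conclude that
\begin{equation}\label{cone}
H(t)\le e^{2\ell}\delta\le K\epsilon^{1/2}X^2
\quad\text{for a.e. }t\in(-\ell,0).
\end{equation}

\subsubsection{A bound independent of $\ell$}
We must remove the dependence on $\ell$ from the bound \eqref{rough} for $Z$.
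To do so we show that $w$ and $g$ cannot cancel each other at frequencies of
order one. Let $\zeta(\xi)=\chi(\xi/4)-\chi(4\xi)$. Then $0\le\zeta\le1$,
$\zeta=1$ for $1/2\le|\xi|\le4$, and $\zeta=0$ for $|\xi|\le1/4$. Fix
$t_0\in[-\ell,0]$ and set
$$
\mu_t(\xi)=\zeta(\xi)e^{2(t-t_0)|\xi|^\gamma},\qquad
\varphi(t)=\mu_t(D)g(t).
$$
By \eqref{gbounds}, $\|\varphi\|_2\le KX$ and
$\|\nabla\varphi\|_\infty\le K\epsilon$. Moreover,
$$
G:=\varphi_t+U\cdot\nabla\varphi-\Lambda^\gamma\varphi
=[U\cdot\nabla,\mu_t(D)]g+\mu_t(D)f,
$$
so $\|G\|_2\le K\epsilon^{1/2}X$ by Lemma \ref{commlem} ii) and
\eqref{fsmall}. Testing \eqref{weq} with $\varphi$ gives
$$
\frac d{dt}\langle w,\varphi\rangle=\langle w,G\rangle
+\int w\,v\cdot\nabla\varphi\,dx-\int\varphi\,v\cdot\nabla g\,dx
-\langle f,\varphi\rangle .
$$
By \eqref{rough}, each term on the right is at most $K\epsilon^{1/2}X^2$ in
absolute value. At the final time,
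$$
\langle w(0),\varphi(0)\rangle
=\int(1-\chi)\chi\,\mu_0\,|\hat\theta(0,\xi)|^2\,d\xi\ge0 .
$$
Therefore $\langle w,\zeta(D)g\rangle\ge-K\epsilon^{1/2}X^2$ at the time $t_0$,
which was arbitrary. Since $\|\zeta(D)\theta\|_2\le4^sX$, we obtain
$$
\int\zeta|\hat w|^2\,d\xi
=\langle w,\zeta(D)\theta\rangle-\langle w,\zeta(D)g\rangle
\le4^sXZ^{1/2}+X^2 .
$$
For the low frequencies, \eqref{cone} gives
$$
\int_{|\xi|\le1/2}|\hat w|^2\,d\xi\le\frac E2\le\frac Z2+X^2
\quad\text{for a.e. }t.
$$
Adding these two bounds to the first one in \eqref{high}, we find
$Z\le Z/2+4^sXZ^{1/2}+6X^2$. Hence
\begin{equation}\label{uniform}
Z(t)\le CX^2\quad\text{for a.e. }t\in(-\ell,0),
\end{equation}
with $C$ independent of $\ell$.

\subsubsection{Decay}
The convexity of $z\mapsto z^{-\gamma}$ gives
$|\xi|^\gamma\ge1-\gamma(|\xi|^{-1}-1)$. So
$\int|\xi|^\gamma|\hat w|^2\ge Z-\gamma H$, and \eqref{two} and \eqref{cone}
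imply
$$
Z'+2Z\le K\epsilon^{1/2}X^2 .
$$
Together with \eqref{uniform}, this shows that
$$
Z(t)\le\big(Ce^{-\ell}+K\epsilon^{1/2}\big)X^2
$$
for a.e. $t\in[-\ell/2,0]$. By lower semicontinuity the bound holds for all
such $t$. Finally $\|P\theta\|_2\le Z^{1/2}+K\epsilon^{1/2}X$. We obtain
\eqref{decay} by choosing first $\ell$ large and then $\epsilon$ small. \qed

\subsection{Proof of Theorem \ref{thm}}

\subsubsection{The gain at one scale}
Fix an integer $m\ge6$ with $2^{-\gamma m}\le1/2$. For an integer $s\ge3$, let
$\ell_s$ and $\epsilon_s$ be given by Proposition \ref{prop-decay} with
$\eta=2^{-(m-2)s}$. For $t\in(0,T_0]$ and $j$ with
$\ell_s2^{-\gamma j}\le t$, define
$$
X_j=X_j(t)=\sup\{N_j(\theta(t')):\ t-\ell_s2^{-\gamma j}\le t'\le t\}.
$$
The sequence $X_j$ is nonincreasing and bounded by $M$. We claim that
\begin{equation}\label{gain}
\rho_j(\theta(t))\le\epsilon_s\quad\Longrightarrow\quad
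X_{j+m}\le2^{-ms/2}X_j .
\end{equation}
Indeed, the function
$$
\tilde\theta(t',x)=2^{(1-\gamma)j}\theta(t+2^{-\gamma j}t',2^{-j}x)
$$
is an admissible solution on $(-\ell_s,0)$, and
$\rho_0(\tilde\theta(0))=\rho_j(\theta(t))$. Both sides of \eqref{decay} scale
in the same way. Hence $\|(1-S_{j+1})\theta(t')\|_2\le\eta X_j$ for all $t'$ in
the interval that defines $X_{j+m}$. Comparing the multipliers on
$|\xi|\le2^{j+2}$, we also have
$N_{j+m}(S_{j+1}h)\le2^{-(m-2)s}N_j(h)$ for every $h\in L^2$. So
$X_{j+m}\le2^{1-(m-2)s}X_j$, and \eqref{gain} follows because $m\ge6$.

\subsubsection{Reaching subcritical size}
Take $s=\lceil12/d\rceil$ and $\epsilon=\epsilon_s/2$. Fix $j_0\ge1$ with
$\ell_s2^{-\gamma j_0}\le\tau/2$. Every largeness condition on $J$ below
depends only on $\gamma,d,M,\tau$, and together they define $J_0$.

Let $\mathcal G$ be the set in \eqref{hyp}, and fix $t\in I$. For large $J$ we
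have $t\ge\tau/2$. By \eqref{timelip}, for $1\le j\le J$ and large $J$,
$$
|\rho_j(\theta(t))-\rho_j(\theta(T))|\le C(M+M^2)2^{4J}|t-T|\le\epsilon .
$$
So $\rho_j(\theta(t))\le\epsilon_s$ for all $j\in\mathcal G$.

Let $j_*=\max\mathcal G$, so that $dJ\le j_*\le J$. The set
$\mathcal G\cap[j_0,j_*-m]$ has at least $dJ-j_0-m$ elements. At least
$(dJ-j_0-m)/m$ of them lie in one residue class modulo $m$. We apply
\eqref{gain} at each of these and use the monotonicity of $X_j$ in between.
Since $ds\ge12$, for large $J$ we get
$$
X_{j_*}\le M2^{-(dJ-j_0-m)s/2}\le M2^{(j_0+m)s/2}\,2^{-6J}\le2^{-5j_*}.
$$

\subsubsection{Propagation to all smaller scales}
We show by induction that for $j=j_*,\,j_*+m,\,j_*+2m,\dots$
\begin{equation}\label{ind}
\rho_j(\theta(t))\le\epsilon_s\quad\text{and}\quad X_j\le2^{-5j}.
\end{equation}
The case $j=j_*$ was just proved. Assume \eqref{ind} for $j$. Since $s\ge12$,
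\eqref{gain} gives $X_{j+m}\le2^{-5(j+m)}$. For $k>j$ we have
$\|\Delta_k\theta(t)\|_\infty\le C2^kX_j$. Hence, for large $J$,
$$
\rho_{j+m}(\theta(t))\le2^{-\gamma m}\rho_j(\theta(t))+C4^{j+m}X_j
\le\frac{\epsilon_s}2+C4^m2^{-3dJ}\le\epsilon_s .
$$
This completes the induction.

By \eqref{ind}, $\|\Delta_{j+1}\theta(t)\|_2\le2^{5m}2^{-5j}$ for all $j\ge J$
and $t\in I$. So $\theta$ is bounded in $H^3$ on $I$. By \eqref{lip},
$\rho_j(\theta(t))\le C2^{-\gamma j}\|\theta(t)\|_{H^3}$, which tends to zero
uniformly in $t\in I$. Thus, for \emph{any} integer $s\ge3$, \eqref{gain}
applies to all large $j$, uniformly in $t\in I$. It shows that
$2^{js/2}\|\Delta_j\theta(t)\|_2$ is bounded for $j\ge0$ and $t\in I$. Hence
$\theta$ is bounded in every $H^n$ on $I$, and the equation gives smoothness in
time. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-mean}]
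We have $\rho_j(\theta(T))=\sum_{k\le j}2^{-\gamma(j-k)}a_k(T)$, and
$\|\Delta_k\theta(T)\|_\infty\le C2^kM$. Therefore
$$
\sum_{j=1}^J\rho_j(\theta(T))\le C_\gamma\Big(M+\sum_{k=1}^Ja_k(T)\Big).
$$
Let $\epsilon=\epsilon(\gamma,1/2)$, $\epsilon_0=\epsilon/(4C_\gamma)$ and
$J_1=\max\{J_0,M/\epsilon_0\}$. Under the hypothesis, the right-hand side is at
most $\epsilon J/2$. By Chebyshev's inequality, \eqref{hyp} holds with
$d=1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-end}]
By embedding, $\theta\in L^\infty((0,T_0);B^{1-\gamma}_{\infty,q})$, so
$\theta$ is admissible by Lemma \ref{adm}. This proves (b). By
\eqref{timelip}, each $a_k$ is continuous on $[0,T_0]$. So the bound on
$\|(a_k(t))_{k\ge1}\|_{l^q}$, known for almost every $t$, holds for every $t$.
If $q<\infty$, then $a_k(T)\to0$ for every $T$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rate}]
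Let $J=\lfloor\frac16\log_2\frac1{|T-t|}\rfloor$. If $t$ is close to $T$, then
$t\ge T/2$, $J\ge J_1(\gamma,M,T/2)$, $J\ge\frac16\log\frac1{|T-t|}$ and
$|T-t|<2^{-5J}$. Since $T$ is singular, the hypothesis of Corollary
\ref{cor-mean} must fail at the time $t$. By H\"older's inequality,
$$
\epsilon_0J<\sum_{k=1}^Ja_k(t)\le J^{1-1/q}
\|\theta(t)\|_{B^{1-\gamma}_{\infty,q}},
$$
which gives the claim.
\end{proof}

\section{Appendix}\label{apen}

\begin{proof}[Proof of Lemma \ref{adm}]
We work on a compact subinterval of $(0,T_0)$. There $\theta$ is bounded, so it
belongs to $L^3_{t,x}$, and the $C^{1-\gamma}$ seminorm of $u$ is bounded by
some $A$. We follow Constantin, E and Titi \cite{CET}. Testing the equation
with $S_n^2\theta$ gives
$$
\frac12\frac d{dt}\|S_n\theta\|_2^2+\|S_n\theta\|^2_{\dot H^{\gamma/2}}
=\int Q_n\cdot\nabla S_n\theta\,dx,\qquad Q_n=S_n(u\theta)-S_nu\,S_n\theta .
$$
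Let $\kappa_n$ be the kernel of $S_n$, and let $\delta_zh=h(\cdot-z)-h$. Then
$$
Q_n=\int\kappa_n(z)\,\delta_zu\,\delta_z\theta\,dz
-(u-S_nu)(\theta-S_n\theta).
$$
Since $\|\delta_zu\|_\infty\le A|z|^{1-\gamma}$ and
$\|\delta_z\theta\|_2\le C|z|^{\gamma/2}\|\theta\|_{\dot H^{\gamma/2}}$, we get
$$
\|Q_n\|_2\le CA\,2^{-n(1-\gamma/2)}\|\theta\|_{\dot H^{\gamma/2}}.
$$
By dominated convergence, $2^{-n(1-\gamma/2)}\|\nabla S_n\theta\|_2\to0$ in
$L^2_t$. Letting $n\to\infty$, we obtain \eqref{energy} with equality.
\end{proof}

Finally we check that \eqref{DP}, with $p=\infty$ allowed, implies the
hypotheses of Corollary \ref{cor-mean}.

\begin{proposition}\label{prop-DP}
Let $p\in[1,\infty]$, $r\in[2,\infty)$ and $\alpha=2/p+1-\gamma+\gamma/r$. A
finite energy weak solution in $L^r((0,T_0);B^\alpha_{p,\infty})$ is
admissible, and $a_k(t)\to0$ as $k\to\infty$ for every $t\in(0,T_0]$.
\end{proposition}

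\begin{proof}
Let $\sigma=1-\gamma+\gamma/r\in(0,1)$. By embedding,
$b(t)=\|\theta(t)\|_{B^\sigma_{\infty,\infty}}$ belongs to $L^r(0,T_0)$. The
$C^\sigma$ seminorms of $\theta$ and $u$ are at most $Cb$. We write
$$
\partial_t\Delta_k\theta+S_ku\cdot\nabla\Delta_k\theta
=(S_ku-u)\cdot\nabla\Delta_k\theta+[u\cdot\nabla,\Delta_k]\theta
-\Lambda^\gamma\Delta_k\theta .
$$
Since $\dv u=0$, we may replace $\theta(z)$ by $\theta(z)-\theta(x)$ in formula
\eqref{kernel} for the commutator. So the right-hand side is bounded in
$L^\infty$ by $C(2^{k(1-2\sigma)}b^2+2^{k(\gamma-\sigma)}b)$.

Suppose that $I_k=(t-2^{-\gamma k},t)\subset(0,T_0)$. We integrate along the
flow of $S_ku$ from $t'\in I_k$ to $t$, and then average over $t'$. H\"older's
inequality gives
$$
a_k(t)\le C\big(\|b\|_{L^r(I_k)}+\|b\|_{L^r(I_k)}^2\big).
$$
The right-hand side is uniformly bounded and tends to zero as $k\to\infty$. The
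remaining low frequencies are controlled by the energy. Hence
$\theta\in L^\infty_{\rm loc}((0,T_0);B^{1-\gamma}_{\infty,\infty})$, and Lemma
\ref{adm} applies.
\end{proof}

\end{document}
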